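\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\PVI}{{\rm P_{VI}}}
\newcommand{\D}{{\rm d}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bs}{{\bar s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\title{A short proof of the Lax pair of $\PVI$ arising from Bonnet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conte obtained from Bonnet surfaces a second order matrix Lax pair of the sixth
Painlev\'e equation $\PVI$ which is polynomial in the four monodromy exponents.
We prove this result, for all values of the exponents, by reducing the
zero-curvature condition to one scalar identity which is checked by hand.
The quantum correspondence follows in a few lines.
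We also show that the conversion of this pair into a moving frame proposed by
Conte has no solution for generic exponents, and we replace it with an explicit
immersion which does extend Bonnet surfaces to the generic $\PVI$.
\end{abstract}

\noindent\textit{Keywords}: sixth Painlev\'e equation; Lax pair;
Bonnet surfaces; quantum correspondence.

\tableofcontents

% =====================================================================
\section{Introduction}

The sixth Painlev\'e equation,
\begin{align}
u''={}&\frac12\left[\frac1u+\frac1{u-1}+\frac1{u-x}\right]{u'}^2
-\left[\frac1x+\frac1{x-1}+\frac1{u-x}\right]u'
\nonumber\\
&+\frac{u(u-1)(u-x)}{2x^2(x-1)^2}
\left[\theta_\infty^2-\theta_0^2\frac{x}{u^2}+\theta_1^2\frac{x-1}{(u-1)^2}
+(1-\theta_x^2)\frac{x(x-1)}{(u-x)^2}\right],
\label{PVI}
\end{align}
was found by R.~Fuchs \cite{Fuchs} as the isomonodromy condition of a scalar
linear equation. The matrix version of this problem, due to Schlesinger
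\cite{Schlesinger}, is the compatibility of
\begin{equation}
\partial_x\psi=L\psi,\quad \partial_t\psi=M\psi,\qquad
M=\frac{M_0}{t}+\frac{M_1}{t-1}+\frac{M_x}{t-x},\quad
M_\infty+M_0+M_1+M_x=0,
\label{Lax}
\end{equation}
where the residues $M_j(x)$ are traceless matrices of order two.
(The subscript $x$ is always a label, not a derivative.)

Jimbo and Miwa \cite{JM} wrote the residues in terms of a solution of $\PVI$,
with $M_\infty$ diagonal. Their formulae are only meromorphic in
$\theta_\infty$, as discussed in \cite{Conte2007}.
Bobenko and Eitner \cite{BE1998,BE2000} later recognized a particular system
(\ref{Lax}) in the moving frame of the surfaces of Bonnet \cite{Bonnet}.
Conte \cite{ConteNote,Conte} extrapolated that system to a pair which is
rational in $x,u,u'$ and polynomial in all four $\theta_j$.
This pair is the main result of \cite{Conte}, and the two other results of that
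article are derived from it.

We do the following.
\begin{enumerate}
\item
We give a short proof that Conte's pair is compatible exactly when $u$ solves
(\ref{PVI}). The exponents are arbitrary, and no earlier result on $\PVI$ or on
surfaces is used.
\item
We deduce the quantum correspondence of Suleimanov \cite{Suleimanov}, in the
rational form given in \cite{Conte}, without introducing an apparent
singularity.
\item
We construct surfaces which are represented by the generic $\PVI$ and contain
those of Bonnet. They differ from the ones proposed in \cite[\S VI]{Conte},
because the generic formula given there does not solve the Gauss--Codazzi
equations, as we shall prove.
\end{enumerate}

Section \ref{secLax} contains the statement and the whole proof of the main
result. Sections \ref{secQuantum} and \ref{secSurfaces}, which are independent
of each other, deal with the second and third points.

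% =====================================================================
\section{From the Lax pair to $\PVI$}
\label{secLax}

We use throughout the notation
\begin{equation}
N=x(x-1),\quad \dot f=N\frac{\D f}{\D x},\quad w=u-x,\quad s=t-x,\quad
\bs=\frac Ns,\quad \Theta=\theta_x-1,\quad k=\frac{\theta_\infty^2}{4},
\end{equation}
and the two expansions
\begin{equation}
t(t-1)=N+(2x-1)s+s^2,\qquad u(u-1)=N+(2x-1)w+w^2.
\label{Taylor}
\end{equation}
All variables are complex, and a bar does not mean complex conjugation.

\subsection{First canonical form}

The pair of \cite[\S IV\,A]{Conte} is the system (\ref{Lax}) with
\begin{equation}
\left\{
\begin{aligned}
&L=-\frac{M_x}{t-x}-\frac wN M_\infty,\qquad
M_\infty=\begin{pmatrix} a/2&-1\\ (a^2-\theta_\infty^2)/4&-a/2\end{pmatrix},\\
&M_0=\begin{pmatrix}-\dfrac{e_0}{2w}&u\\[3mm]
 \dfrac{\theta_0^2w^2-e_0^2}{4uw^2}&\dfrac{e_0}{2w}\end{pmatrix},\qquad
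M_1=\begin{pmatrix}\dfrac{e_1}{2w}&1-u\\[3mm]
 \dfrac{e_1^2-\theta_1^2w^2}{4(u-1)w^2}&-\dfrac{e_1}{2w}\end{pmatrix},\\
&e_0=\dot u+\Theta(x-1)u+auw,\qquad e_1=\dot u+\Theta x(u-1)+a(u-1)w,
\end{aligned}
\right.
\label{pair}
\end{equation}
where $a$ is a constant. The lower left entries are those for which
\begin{equation}
-4\det M_j=\theta_j^2,\qquad j=\infty,0,1.
\label{dets}
\end{equation}
Since $e_0-e_1=(a-\Theta)w$, the fourth residue is
\begin{equation}
M_x=\begin{pmatrix}-\Theta/2&0\\ m&\Theta/2\end{pmatrix},\quad
4m=\theta_\infty^2+\Theta^2-2a\Theta-\frac{\theta_0^2}{u}+\frac{\theta_1^2}{u-1}
-\frac{(\dot u+\Theta u(u-1))^2}{u(u-1)w^2}.
\label{Mx}
\end{equation}
The value of $m$ is not needed in the proof.

\medskip
\noindent\textbf{Theorem} (Conte).
\textit{Let $\theta_\infty,\theta_0,\theta_1,\theta_x,a$ be any complex numbers,
and let $u(x)$ be holomorphic in a domain where $x(x-1)u(u-1)(u-x)\ne0$.
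The system (\ref{Lax}), (\ref{pair}) is compatible if and only if $u$ solves
(\ref{PVI}).}

\medskip
\noindent\textit{Proof.}
Conjugation by the constant matrix
$\left(\begin{smallmatrix}1&0\\ a/2&1\end{smallmatrix}\right)$
changes a first row $(p,b)$ into $(p-ab/2,b)$ and preserves (\ref{dets}).
It therefore maps the pair with $a=0$ to the general one. We take $a=0$ and put
\[
E=-M_\infty=\begin{pmatrix}0&1\\ k&0\end{pmatrix}.
\]

\textbf{First step. Two affine matrices.}
Introduce the coordinates of \cite{BE1998,Conte},
\begin{equation}
x=\frac1{1-e^{z+\bz}},\quad t=\frac1{1-e^{z}},\qquad
\partial_z=t(t-1)\partial_t+N\partial_x,\quad \partial_\bz=N\partial_x.
\label{coord}
\end{equation}
On functions of $x$, both derivations reduce to the dot. Moreover
$s_\bz=\bs_z=-N$, by (\ref{Taylor}). The system becomes $\psi_z=U\psi$,
$\psi_\bz=V\psi$, where $V=NL$, $U=W+V$ and $W=t(t-1)M$.
The poles of $W$ and $V$ at $t=x$ cancel, and $W=tE+O(1)$ at infinity. Hence
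\begin{equation}
U=sE+R,\qquad V=wE-\bs M_x,\qquad W=(t-u)E+R+\bs M_x,
\label{UV}
\end{equation}
for some matrix $R(x)$. Since $W=-M_0$ at $t=0$ and $W=M_1$ at $t=1$,
\begin{equation}
R-(x-1)M_x=uE-M_0,\qquad R-xM_x=(u-1)E+M_1.
\label{R01}
\end{equation}
The first of these relations shows that $R$, like $M_x$, is lower triangular,
\begin{equation}
R=\begin{pmatrix}r&0\\ \rho&-r\end{pmatrix},\qquad r=\frac{\dot u+N\Theta}{2w}.
\label{R}
\end{equation}
So is $Z=wR+NM_x$, and $Z_{11}=\dot u/2$. Adding the relations (\ref{R01})
with the weights $x(u-1)$ and $-(x-1)u$ gives
\begin{equation}
Z=u(u-1)E-x(u-1)M_0-(x-1)uM_1.
\label{Z}
\end{equation}

\textbf{Second step. The first row of the curvature.}
Compatibility means the vanishing of the traceless matrix
$K=U_\bz-V_z+[U,V]$. By (\ref{UV}) and $\dot w+N=\dot u$,
\begin{equation}
K=\dot R-\dot uE-NM_x-[E,Z]+\bs\left(\dot M_x-[R,M_x]\right).
\label{K}
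\end{equation}
The coefficient of $\bs$ is strictly lower triangular, and the first row of
$[E,Z]$ is $(Z_{21},-2Z_{11})=(Z_{21},-\dot u)$. Therefore
\[
K_{12}=0,\qquad K_{11}=\dot r+\tfrac12N\Theta-Z_{21}.
\]
By (\ref{R}) and (\ref{Taylor}),
\begin{align*}
4w^2\left(\dot r+\tfrac12N\Theta\right)
&=2w\left(\ddot u+(2x-1)N\Theta\right)-2(\dot u+N\Theta)(\dot u-N)+2N\Theta w^2\\
&=2w\ddot u-2\dot u^2+2N\dot u-2N\Theta\dot u+2N\Theta u(u-1).
\end{align*}
By (\ref{Z}), with
$J=\theta_\infty^2-\theta_0^2x/u^2+\theta_1^2(x-1)/(u-1)^2$,
\begin{align*}
4w^2Z_{21}
&=w^2u(u-1)J+\frac{x(u-1)}{u}e_0^2-\frac{(x-1)u}{u-1}e_1^2\\
&=w^2u(u-1)J+\left(\frac wu+\frac w{u-1}-1\right)\dot u^2
 -2N\Theta\dot u-N\Theta^2u(u-1).
\end{align*}
Subtract, divide by $2w$, and use $\Theta^2+2\Theta=\theta_x^2-1$:
\begin{equation}
2wK_{11}=\ddot u-\frac12\left[\frac1u+\frac1{u-1}+\frac1w\right]\dot u^2
+\frac Nw\dot u-\frac{u(u-1)w}{2}\left[J+(1-\theta_x^2)\frac N{w^2}\right].
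\label{K11}
\end{equation}
As $\dot u=Nu'$ and $\ddot u=N^2u''+(2x-1)Nu'$, this is $N^2$ times the
difference of the two sides of (\ref{PVI}). Thus $K_{11}=0$ is equivalent to
$\PVI$.

\textbf{Third step. The remaining entry.}
Suppose $K_{11}=0$. Then only $K_{21}$ can be nonzero, so that
$\tr(WK)=(t-u)K_{21}$. On the other hand, $U=W+V$ gives
\[
K=W_\bz+[W,V]-t(t-1)\partial_tV.
\]
At $t=0$ and $t=1$ the last term vanishes, and $\tr W^2$ is independent of $x$
by (\ref{dets}). At these two points we thus have
$\tr(WK)=\frac12(\tr W^2)_\bz=0$. Since $u\ne0,1$, the entry $K_{21}$ vanishes
for $\bs=1-x$ and for $\bs=-x$. It is affine in $\bs$ by (\ref{K}), so it
vanishes identically. \hfill$\square$

\subsection{Second canonical form}

The other form of the pair \cite[\S IV\,B]{Conte} exists for
$\theta_\infty\ne0$, and it needs no further proof. It results from the change
of basis (still with $a=0$)
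\[
\psi=\begin{pmatrix}2&2\\ -\theta_\infty&\theta_\infty\end{pmatrix}
\diag(g^{-1/2},g^{1/2})\,\tilde\psi,\qquad \dot g=\theta_\infty wg.
\]
The first factor turns $M_\infty$ into $\frac12\diag(\theta_\infty,-\theta_\infty)$,
and the second one removes the term $-wM_\infty/N$ from $L$.
For $j=0,1$, a residue $M_j$ with first row $(p,b)$ becomes
\[
\frac1{4\theta_\infty b}
\begin{pmatrix}
4p^2-\theta_\infty^2b^2-\theta_j^2&
\left[(2p+\theta_\infty b)^2-\theta_j^2\right]g\\[1mm]
-\left[(2p-\theta_\infty b)^2-\theta_j^2\right]g^{-1}&
-4p^2+\theta_\infty^2b^2+\theta_j^2
\end{pmatrix}.
\]

\subsection{Comparison with existing derivations}

The derivation in \cite{Conte} starts from Bonnet's solution of his problem and
its integration by Bobenko and Eitner. It then applies the birational map between
$\PVI$ and its Hamiltonian \cite{Okamoto} and an algebraic change of basis.
This yields the case $\theta_\infty=\Theta=0$. The general case is reached by an
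ansatz on the degree in $u'$, whose resolution is not printed.

In the approach of Jimbo and Miwa \cite[Appendix C]{JM} (see also
\cite[\S3.6]{IP}), one parametrizes the residues, solves the constraint that
$M_\infty$ be diagonal, derives a first order system from the Schlesinger
equations, and eliminates the conjugate variable. A nilpotent $M_\infty$, which
is the case of Bonnet, is not covered by that normalization.

One may also substitute (\ref{pair}) directly in the zero-curvature condition.
The residues at $t=0,1$ then give six scalar equations, two of which contain
terms cubic in $u'$.

The proof above has one computation, Eq.~(\ref{K11}), which is quadratic in $u'$
and produces $\PVI$ in its usual form. The lower left entries are never
differentiated, and there is no division by an exponent. The ingredients are
known: the pair is already written in the coordinates (\ref{coord}) in
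\cite[\S VI]{Conte}, for another purpose, and the $\det M_j$ are Schlesinger's
first integrals. The saving comes from combining the triangular form of $R$ and
$M_x$ with these first integrals.

% =====================================================================
\section{Quantum correspondence}
\label{secQuantum}

Define
\[
v(t;\alpha,\beta,\gamma,\delta)=\frac14\left[\alpha t+\beta\frac xt
-\gamma\frac{x-1}{t-1}+\delta\frac{N}{t-x}\right].
\]
Up to a function of $x$, the Hamiltonian of $\PVI$ used in \cite[\S V]{Conte},
which is due to Tsegel'nik \cite{Tsegelnik}, is given by
\begin{equation}
N\mathcal H=q(q-1)(q-x)p^2+q(q-1)p
-v(q;\theta_\infty^2-1,\theta_0^2,\theta_1^2,\theta_x^2).
\label{Ham}
\end{equation}
The correspondence is the following statement. Let $u$ solve (\ref{PVI}) and let
$\psi=(\psi_1,\psi_2)$ solve the Lax pair. After multiplication by a suitable
function of $x$, the function $\chi=\sqrt{t(t-1)}\,\psi_1/s$ obeys
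\begin{equation}
N\partial_x\chi=\left[t(t-1)(t-x)\partial_t^2+t(t-1)\partial_t
-v(t;\theta_\infty^2,\theta_0^2-1,\theta_1^2-1,\theta_x^2-1)\right]\chi.
\label{heat}
\end{equation}
This equation does not contain $u$. Its operator is (\ref{Ham}) with $q\to t$,
$p\to\partial_t$, and the $\theta_j^2$ shifted by $(1,-1,-1,-1)$.

Equivalent heat equations were obtained from the scalar pair in
\cite{Suleimanov,CD} and from the pair of Jimbo and Miwa in \cite{Novikov,ZZ}.
Like Novikov, we work directly with $\psi_1$, which does not depend on $a$.

\textbf{First step.}
Differentiate $t(t-1)\partial_t\psi=W\psi$, using (\ref{UV}) and $M^2=-\det M$:
\[
\partial_t\bigl(t(t-1)\partial_t\psi\bigr)
=\left[E-\frac{N}{s^2}M_x-t(t-1)\det M\right]\psi.
\]
In the first row, eliminate $\psi_2$ by means of the first row of
$\psi_z=U\psi$, which is $s\psi_2=(\partial_z-r)\psi_1$. The result is
\begin{equation}
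N\partial_x\psi_1=s\,\partial_t\bigl(t(t-1)\partial_t\psi_1\bigr)
-t(t-1)\partial_t\psi_1
-\left[\frac{N\Theta}{2s}-r-t(t-1)s\det M\right]\psi_1.
\label{heat1}
\end{equation}
The rational function $-t(t-1)s\det M$ has at most simple poles, at
$t=\infty,0,1,x$, and its polar parts are fixed by the $\det M_j$. Up to a
function of $x$, it is therefore
$v(t;\theta_\infty^2,\theta_0^2,\theta_1^2,\Theta^2)$.
The term $N\Theta/(2s)$ changes the last argument into
$\Theta^2+2\Theta=\theta_x^2-1$.

\textbf{Second step.}
The substitution $\psi_1=s\chi/\sqrt{t(t-1)}$ changes the coefficient of
$\partial_t$ in (\ref{heat1}) to $t(t-1)$, and it adds to the operator on the
right the term
\[
\frac{s}{4t(t-1)}+t-\frac12-\frac{t(t-1)-N}{s}=v(t;0,1,1,0)+\frac12-x.
\]
All terms independent of $t$ are removed by multiplying $\chi$ by a function of
$x$. This proves (\ref{heat}).

% =====================================================================
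\section{Generalized Bonnet surfaces}
\label{secSurfaces}

Let $\mathbb R^3(c)$ be the space of constant curvature $-c^2\ne0$. As in
\cite{Conte}, surfaces are analytic and no reality condition is imposed.
A surface with fundamental forms
\begin{equation}
{\rm I}=e^\upsilon\D z\,\D\bz,\qquad
{\rm II}=Q\,\D z^2+He^\upsilon\D z\,\D\bz+\bar Q\,\D\bz^2
\label{forms}
\end{equation}
has the moving frame matrices \cite{BE2000,Conte}
\begin{equation}
\mathbb U=\begin{pmatrix}\upsilon_z/4&-Qe^{-\upsilon/2}\\
 \frac12(H+c)e^{\upsilon/2}&-\upsilon_z/4\end{pmatrix},\qquad
\mathbb V=\begin{pmatrix}-\upsilon_\bz/4&-\frac12(H-c)e^{\upsilon/2}\\
 \bar Qe^{-\upsilon/2}&\upsilon_\bz/4\end{pmatrix},
\label{frame}
\end{equation}
whose zero-curvature condition is the Gauss--Codazzi system.
In this section $u$ solves (\ref{PVI}).

\subsection{Obstruction to a diagonal change of basis}

The surfaces of \cite[\S VI]{Conte} are sought by identifying the Lax pair with
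(\ref{frame}) through a matrix $P=\diag(G,1/G)$, that is,
\begin{equation}
U=P\mathbb UP^{-1}+P_zP^{-1},\qquad V=P\mathbb VP^{-1}+P_\bz P^{-1}.
\label{ident}
\end{equation}

\noindent\textbf{Proposition 1.}
\textit{If $c\ne0$ and $\theta_x\notin\mathbb Z$, the system (\ref{ident}) has no
solution, whatever the value of $a$.}

\medskip
\noindent\textit{Proof.}
For arbitrary $a$, one has $U_{11}=r-as/2$, $V_{11}=(\Theta\bs-aw)/2$,
$V_{12}=w$, and $U_{21}$ is affine in $s$. With $f_\pm=e^{\upsilon/2}G^{\mp2}$,
the system (\ref{ident}) contains the equations
\[
(H+c)f_+=2U_{21},\quad (H-c)f_-=-2w,\quad
(\log f_+)_\bz=-2V_{11},\quad (\log f_-)_z=2U_{11}.
\]
The second and fourth ones give
\[
H_z=(H-c)A,\qquad A=\frac{\dot w}{w}-2U_{11}=as-\frac{N\theta_x}{w}.
\]
Hence $H$ is not constant, and $U_{21}\not\equiv0$. If $n$ is the order of
$U_{21}$ at $s=0$, the other two equations give
\[
H_\bz=(H+c)B,\qquad B=(\log U_{21})_\bz+2V_{11}=(\Theta-n)\bs+O(1)
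\quad(s\to0).
\]
Equating the cross derivatives of $H$ yields
\begin{equation}
(A_\bz-B_z)H=c\,(A_\bz+B_z-2AB).
\label{cross}
\end{equation}
At $s=0$ the rational functions $A_\bz$ and $B_z$ are regular, because
$\bs_z=-N$, whereas $AB$ has a pole. Thus $A_\bz-B_z\not\equiv0$, and $H$ is
rational in $s$ with a pole of some order $\ell$ at $s=0$. But then
$B=(\log(H+c))_\bz=\ell\bs+O(1)$. So $\Theta=n+\ell$ is an integer, a
contradiction. \hfill$\square$

\medskip
\textit{Remark.}
The generic solution (A) of \cite[\S VI]{Conte} is the function $H$ defined by
(\ref{cross}). That relation is necessary for the two first order equations for
$H$, but it is not sufficient.

\subsection{An explicit immersion}

The extension of Bonnet surfaces announced in \cite{Conte} does exist if
$(z,\bz)$ are not required to remain conformal. We represent the complexified
$\mathbb R^3(c)$ as the quadric $\det X=c^{-2}$ in the space of matrices of order
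two, with $\langle X,X\rangle=-\det X$, and we borrow the classical formula
$\Phi^*\Phi$ for immersions in hyperbolic space \cite{Bobenko}.

Take $a=0$ and $m\ne0$. Let $\Psi$ be a fundamental matrix of the Lax pair with
determinant one, and define
\begin{equation}
F=\frac1c\,\Phi^*\Phi,\qquad \Phi=\diag(m^{1/4},m^{-1/4})\Psi,\qquad
X^*(z,\bz)={}^{\rm t}X(\bz,z).
\label{F}
\end{equation}
By (\ref{coord}), the exchange of $z$ and $\bz$ fixes $x$ and exchanges $s$ and
$\bs$.

\medskip
\noindent\textbf{Proposition 2.}
\textit{For generic exponents $\theta_j$ and generic Cauchy data of $\PVI$, $F$
is an immersion in $\mathbb R^3(c)$ near a generic point. Its metric is
nondegenerate and rational in $x,t,u,u',\theta_j$. For $\theta_\infty=\Theta=0$
and $c=(\theta_1^2-\theta_0^2)/4\ne0$, it is a Bonnet surface.}

\medskip
\noindent\textit{Proof.}
Put $\mu=\dot m/(4m)$. By (\ref{UV}), $\Phi_z=\tilde U\Phi$ and
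$\Phi_\bz=\tilde V\Phi$, where
\[
\tilde U=\begin{pmatrix}r+\mu&s\sqrt m\\ (\rho+ks)/\sqrt m&-r-\mu\end{pmatrix},
\qquad
\tilde V=\begin{pmatrix}\mu+\Theta\bs/2&w\sqrt m\\
 (kw-m\bs)/\sqrt m&-\mu-\Theta\bs/2\end{pmatrix}.
\]
The coefficient of $\bs$ in (\ref{K}) vanishes, which means
$\dot m=-2rm-\Theta\rho$. Therefore
$c\,\D F=\Phi^*(\varphi\,\D z+\varphi^*\D\bz)\Phi$, with
\begin{equation}
\varphi=\tilde U+\tilde V^*=
\begin{pmatrix}\frac12\Theta(s-\rho/m)&kw/\sqrt m\\[1mm]
(\rho+wm+ks)/\sqrt m&-\frac12\Theta(s-\rho/m)\end{pmatrix}.
\end{equation}
The metric ${\rm I}=-c^{-2}\det(\varphi\,\D z+\varphi^*\D\bz)$ is thus rational.

Suppose $k=\Theta=0$. Then (\ref{dets}) and (\ref{R01}) give
\[
\theta_0^2/4=r^2-u(\rho-(x-1)m),\qquad \theta_1^2/4=r^2-(u-1)(\rho-xm),
\]
whence $\rho+wm=(\theta_1^2-\theta_0^2)/4$. If $c$ has this value, then
$(\tilde U,\tilde V)$ is exactly (\ref{frame}), with
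\[
e^{-\upsilon}=m,\qquad H=\rho-wm,\qquad Q=-s,\qquad \bar Q=-\bs.
\]
The unit normal is $\nu=\Phi^*\diag(1,-1)\Phi$, and (\ref{frame}) gives
\[
\D F=e^{\upsilon/2}\Phi^*\begin{pmatrix}0&\D\bz\\ \D z&0\end{pmatrix}\Phi,
\qquad
-\D\nu=H\,\D F+2e^{-\upsilon/2}\Phi^*
\begin{pmatrix}0&Q\,\D z\\ \bar Q\,\D\bz&0\end{pmatrix}\Phi.
\]
The fundamental forms of $F$ are therefore (\ref{forms}). The functions
$\upsilon$ and $H$ depend only on $x$, and the Codazzi equation
$e^\upsilon H_z=2Q_\bz$ reads $e^\upsilon\dot H=2N=2Q\bar Q$.
These are the data of a Bonnet surface \cite[\S\S III--IV]{Conte}, in the
normalization $4c_{\rm z}=1$ of that article.

Finally, the discriminant of ${\rm I}$ is a rational function of
$x,t,u,u',\theta_j$. It is nonzero in the Bonnet case, hence nonzero outside a
proper algebraic subset. Since $u,u'$ are arbitrary Cauchy data at $x$, the first
assertion follows. \hfill$\square$

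\medskip
The Gauss--Codazzi equations need no verification, since $F$ is given as an
immersion. A change of $c$ is only a homothety.

\textit{Remark.}
The two additional parameters are visible in the monodromy of $F$. When $t$
turns around $\infty$ at fixed $x$, the point $x+\bs$ turns around $x$, and $F$
undergoes an isometry $F\mapsto{}^{\rm t}C_xFC_\infty$. Here $C_\infty$ and $C_x$
are monodromy matrices of (\ref{Lax}), with traces $2\cos\pi\theta_\infty$ and
$2\cos\pi\Theta$.

% =====================================================================
\section{Conclusion}

In the coordinates (\ref{coord}), Conte's pair consists of the two affine
matrices (\ref{UV}). One entry of their curvature is identically zero, a second
one is $\PVI$, and the third one then vanishes because $\det M_0$ and $\det M_1$
are constant. The same two matrices yield the heat equation and the surfaces
(\ref{F}). We have not revisited the elliptic coordinates, the confluences, or
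the nongeneric cases (B) and (C) of \cite{Conte}. A characterization of the
surfaces (\ref{F}) by a geometric property remains to be found.

% =====================================================================
\end{document}
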